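\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb F}
\newcommand{\bC}{\mathbb C}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frd}{\mathfrak d}
\newcommand{\frp}{\mathfrak p}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\el}{\mathfrak{el}(5;5)}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}[2]{\langle #1\vert #2\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
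\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title[Simple unitary Freudenthal-Kantor triple systems]{Simple unitary Freudenthal-Kantor triple systems and $BC_1$-graded Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The simple strictly $BC_1$-graded Lie superalgebras of type $C_1$, or equivalently the simple unitary $(-1,-1)$ Freudenthal-Kantor triple systems, are described in arbitrary dimension over any field of characteristic $\ne2,3$. Those which are not balanced come from hermitian forms, or are forms of $F(4)$ or of $\el$, or belong locally to five explicit families defined over differentiably simple commutative algebras. These families contain $W(n|2)$, $S(n|2)$, $H(2n|4)$, $K(2n+1|4)$ and the exceptional superalgebras $E(3|6)$ and $E(3|8)$. No hypothesis on growth, filtration or topology is made.
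\end{abstract}

\maketitle

\section{Introduction}

A nontrivial finite $\mathbb Z$-grading is a strong restriction on a simple Lie algebra, whatever its dimension. Zelmanov \cite{Z84} proved that, in characteristic $0$ or large enough, such an algebra comes from an associative algebra or from a bilinear form, or else is a form of a finite-dimensional exceptional algebra. This is false for Lie superalgebras, because superalgebras of vector fields can be finitely graded through their odd variables. Simple Lie superalgebras of infinite dimension have mostly been classified under extra hypotheses, such as linear compactness \cite{K98}.

Elduque and Okubo \cite{EO} introduced the \emph{strictly $BC_1$-graded Lie superalgebras of type $C_1$}. These contain a subalgebra $\frsl(V)$, $\dim V=2$, for which the even part is a sum of adjoint and trivial modules and the odd part is a sum of copies of $V$:
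\begin{equation}\label{eq:g}
\frg=\bigl(\frsl(V)\otimes J\bigr)\oplus\bigl(V\otimes T\bigr)\oplus\frd .
\end{equation}
They showed that $J$ is a Jordan algebra, that $T$ is a special $(-1,-1)$ Freudenthal-Kantor triple system, and that every such system gives a superalgebra.

The purpose of this paper is to find out which simple Lie superalgebras arise in this way. It will be proved (Theorem \ref{th:main}) that, if $\frg$ is simple and $T\ne0$, there are only four possibilities:
\begin{itemize}
\item $J$ reduces to the scalars, that is, $T$ is \emph{balanced};
\item $T$ is given by a hermitian form over an associative algebra with involution;
\item $\frg$ is a form of $F(4)$ or, in characteristic $5$, of Elduque's superalgebra $\el$ \cite{E07};
\item $J$ is a differentiably simple commutative associative algebra, and locally $T$ has one of five explicit multiplication tables.
\end{itemize}
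Three of the five tables generalize the $N=4$ superconformal algebras. The other two exist only in exactly three variables, and they are the tables of the exceptional superalgebras $E(3|6)$ and $E(3|8)$ of Shchepochkina, Cheng and Kac \cite{S99,CK99,K98}. Thus these two superalgebras are forced by the identities of a triple system, with no finiteness condition.

The balanced systems of finite dimension and characteristic $0$ were classified by Elduque, Kamiya and Okubo \cite{EKO}. They account for $D(2,1;\alpha)$ and $G(3)$, among others. Nothing is added here about balanced systems: it is all the remaining ones that are determined. The counterpart of our problem for finite-dimensional Lie algebras goes back to Allison \cite{A76}. Superalgebras in which $V$ does not occur lead to Jordan superalgebras, for which we refer to the recent work of Shestakov and Zelmanov \cite{SZ}. The only deep classification used in the proof of the main theorem is Zelmanov's theorem on simple Jordan algebras.

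\smallskip

Section \ref{se:basic} reviews the triple systems and gives a criterion for simplicity. In Section \ref{se:J} it is shown that $J$ is either simple or associative. The simple case is settled in Sections \ref{se:herm} and \ref{se:cliff}. Section \ref{se:assoc} determines the module structure of $T$ in the associative case, and Section \ref{se:five} derives the five tables and proves that all of them occur. The results are put together in Section \ref{se:main}.

\smallskip

The ground field $\bF$ has characteristic $\ne2,3$, and dimensions are arbitrary unless otherwise stated.

\section{Unitary triple systems and $BC_1$-graded Lie superalgebras}\label{se:basic}

A \emph{$(-1,-1)$ Freudenthal-Kantor triple system} \cite{YO} is a vector space $T$ with a trilinear product $xyz$ such that the operators $L(x,y)z=xyz$ and $K(x,y)z=xzy+yzx$ satisfy
\begin{gather}
[L(u,v),L(x,y)]=L(uvx,y)-L(x,vuy),\label{eq:FK1}\\
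K\bigl(K(u,v)x,y\bigr)=L(y,x)K(u,v)+K(u,v)L(x,y).\label{eq:FK2}
\end{gather}
It is \emph{unitary} if the span $J=K(T,T)$ contains the identity map, and \emph{balanced} if $J=\bF1$. An \emph{ideal} is a subspace $M$ with $MTT+TMT+TTM\subseteq M$. From now on, a \emph{system} means a nonzero unitary $(-1,-1)$ Freudenthal-Kantor triple system.

Put $\fm xy=K(x,y)$ and $d_{x,y}=L(y,x)-L(x,y)$, and let $\frd$ be the span of the $d_{x,y}$. Write $a\cdot b=\frac12(ab+ba)$, and $D(a)=[D,a]$ for $D\in\frd$ and $a\in J$. By linearity, $K(u,v)$ may be replaced in \eqref{eq:FK2} by any $a\in J$. The choice $a=1$ gives $K(x,y)=L(x,y)+L(y,x)$, so that $2L(x,y)=\fm xy-d_{x,y}$. Now \eqref{eq:FK1}, \eqref{eq:FK2} and the definition of $K$ show that $\frd$ consists of derivations of $T$, and that
\begin{gather}
\fm{ax}y=a\cdot\fm xy+\tfrac12d_{x,y}(a),\label{eq:I1}\\
[a,L(x,y)]=L(ax,y)-L(x,ay),\qquad d_{x,ay}-d_{ax,y}=[a,\fm xy],\label{eq:I2}\\
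d_{x,y}z+d_{z,y}x=\fm xyz+\fm zyx-2\fm xzy\label{eq:I3}
\end{gather}
(see \cite[Section 4]{EO}). By \eqref{eq:I1}, $J$ is a Jordan subalgebra of $\End_\bF(T)^+$, on which $\frd$ acts by the derivations $d_{x,y}(a)=\fm{ax}y-\fm x{ay}$.

By \eqref{eq:I3}, the trilinear map
\[
\tau(x,y,z)=d_{x,y}z+\fm xzy-\fm yzx
\]
is alternating. Together with $\fm{.}{.}$ it determines the triple product. Since $d_{x,y}(az)=a\,d_{x,y}z+d_{x,y}(a)z$, we have
\begin{equation}\label{eq:rule}
\begin{split}
\tau(x,y,az)=a\tau(x,y,z)+d_{x,y}(a)z&+\fm x{az}y-a\fm xzy\\&-\fm y{az}x+a\fm yzx .
\end{split}
\end{equation}
Let $\cR$ be the associative algebra generated by $J$ in $\End_\bF(T)$. A \emph{submodule} of $T$ is an $\cR$-submodule, and \emph{invariant} means stable under $\frd$.

\begin{example}\label{ex:herm}
Let $(R,*)$ be a unital associative algebra with involution, and let $H(R,*)$ be its Jordan algebra of symmetric elements. Let $T$ be a left $R$-module with a hermitian form $h$, so that $h(rx,y)=rh(x,y)$ and $h(y,x)=h(x,y)^*$. Define
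\[
xyz=h(x,y)z-h(z,y)x+h(z,x)y .
\]
Then $\fm xy$ is the action of $h(x,y)+h(y,x)$. The operator $d_{x,y}$ is the sum of the action of the skew element $h(y,x)-h(x,y)$ and of the $R$-linear skew-adjoint map $z\mapsto2h(z,y)x-2h(z,x)y$. Hence it is a derivation. Equations \eqref{eq:I1} and \eqref{eq:I2} are checked at once, and \eqref{eq:FK1} and \eqref{eq:FK2} follow.

If $R$ is $*$-simple (it has no $*$-stable ideals but $0$ and $R$), $h$ is nondegenerate and $T\ne0$, then $h(T,T)=R$, so we get a system with $J=H(R,*)$. Such a system will be called \emph{hermitian}.
\end{example}

\begin{lemma}\label{le:rigid}
Consider two structures of system on $T$ with the same operators $\fm xy$. They coincide if their maps $\tau$ agree on a set of generators of the module $T$. They also coincide if $J$ is simple and not associative.
\end{lemma}
\begin{proof}
By \eqref{eq:rule}, the difference $\tau'$ of the two maps satisfies $\tau'(x,y,az)=a\tau'(x,y,z)$. As $\tau'$ is alternating, the first assertion follows. Moreover, $ab\tau'(x,y,z)=\tau'(ax,y,bz)=ba\tau'(x,y,z)$. So the values of $\tau'$ span a submodule which is annihilated by the ideal of $\cR$ generated by $[J,J]$. This ideal contains the elements
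\begin{equation}\label{eq:assoc}
[[a,b],c]=4\bigl(a\cdot(b\cdot c)-b\cdot(a\cdot c)\bigr)
\end{equation}
of $J$. Hence it contains $1$ if $J$ is simple and not associative.
\end{proof}

\begin{proposition}\label{pr:simple}
A system $T$ is simple if and only if $\fm{.}{.}$ is nondegenerate and $J$ has no invariant ideals but $0$ and $J$. In this case, $\fm MM=0$ for every proper invariant submodule $M$ of $T$.
\end{proposition}
\begin{proof}
Since $xyz+zyx=\fm xzy$ and $xyz+yxz=\fm xyz$, the ideals of $T$ are the invariant submodules $M$ with $\fm MTT\subseteq M$. By \eqref{eq:I1}, $\fm M{M'}$ is an invariant ideal of $J$ whenever $M$ and $M'$ are invariant submodules. This shows that the two conditions imply simplicity.

Conversely, let $T$ be simple. The radical of $\fm{.}{.}$ is a proper ideal, so it is $0$. If $I\ne0$ is an invariant ideal of $J$, then $IT$ is an invariant submodule with $\fm{IT}T\subseteq I$, by \eqref{eq:I1}. Thus $IT$ is an ideal, so $IT=T$ and $I=J$. Finally, if $M$ is an invariant submodule, then \eqref{eq:I3} gives $\fm MMT\subseteq M$. So $\fm MM\ne J$ if $M\ne T$.
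\end{proof}

Hermitian systems are simple. Indeed, $H(R,*)$ is simple by Herstein's theorem. Also, if $\fm xT=0$, then $h(x,T)$ is a right ideal of skew elements, hence a proper $*$-stable ideal, and so $x=0$.

By \cite[Corollary 4.6]{EO}, every system gives a strictly $BC_1$-graded Lie superalgebra $\frg(T)$ on the space \eqref{eq:g}. The bracket of odd elements is
\[
[v\otimes x,v'\otimes y]=\gamma_{v,v'}\otimes\fm xy+(v\vert v')d_{x,y},
\]
where $(.\vert.)$ is a symplectic form on $V$ and $\gamma_{v,v'}=(v\vert.)v'+(v'\vert.)v$.

\begin{proposition}\label{pr:dict}
The simple strictly $BC_1$-graded Lie superalgebras of type $C_1$ with nonzero odd part are exactly the $\frg(T)$, with $T$ a simple system.
\end{proposition}
\begin{proof}
If $\frg$ is simple and $\frg_{\bar1}\ne0$, then $\frg_{\bar0}=[\frg_{\bar1},\frg_{\bar1}]$, and this acts faithfully on $\frg_{\bar1}$. So $\frg\cong\frg(T)$ for a unitary $T$, by \cite[Corollary 4.6]{EO}. An ideal $M$ of $T$ generates an ideal of $\frg(T)$ with odd part $V\otimes M$. Conversely, the odd part of an ideal of $\frg(T)$ is $V\otimes M$ for an ideal $M$ of $T$. The ideal is $0$ if $M=0$, and it is $\frg(T)$ if $M=T$.
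\end{proof}

\section{The Jordan algebra of a simple system}\label{se:J}

Let $T$ be a simple system. Write $\ell_b(a)=b\cdot a$ and $U_b=2\ell_b^2-\ell_{b^2}$. For fixed $x,y\in T$, consider the derivations of $J$
\begin{equation}\label{eq:delta}
\delta_b=\tfrac12(d_{bx,y}+d_{x,by})\vert_J\qquad(b\in J).
\end{equation}
Then $2\delta_a(a)=\fm{a^2x}y-\fm x{a^2y}=\delta_1(a^2)$, and hence
\begin{equation}\label{eq:family}
\delta_a(b)+\delta_b(a)=\delta_1(a\cdot b).
\end{equation}
Any linear family of derivations satisfying \eqref{eq:family} also satisfies
\begin{equation}\label{eq:key}
\delta_{b^2}(a)-2\ell_b\delta_b(a)+U_b\delta_1(a)=2[\ell_a,\ell_b]\bigl(\delta_1(b)\bigr).
\end{equation}
To see this, expand the right hand side of
\[
\delta_{b^2}(a)=\delta_1(a\cdot b^2)-2b\cdot\delta_a(b)=\delta_1(a\cdot b^2)-2b\cdot\delta_1(a\cdot b)+2b\cdot\delta_b(a).
\]

\begin{lemma}\label{le:indep}
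Let $J'$ be a simple unital Jordan algebra with center $Z$, and let $b\in J'\setminus Z$. Then $1$, $\ell_b$ and $U_b$ are linearly independent over $Z$.
\end{lemma}
\begin{proof}
Otherwise, after subtracting a scalar from $b$, we have $U_b=\lambda\in Z$. Here $\lambda\ne0$, since an element with $U_b=0$ lies in the Jacobson radical. Now $b^2=\lambda$ and $\ell_b^2=\lambda$. Over $Z(\sqrt\lambda)$, the idempotent $e=\frac12(1+b/\sqrt\lambda)$ satisfies $\ell_e^2=\ell_e$. So its Peirce decomposition is a direct sum of two ideals. Hence $e$ is $0$ or $1$, and $b\in Z$.
\end{proof}

\begin{theorem}\label{th:J}
For a simple system $T$, one of the following holds:
\begin{enumerate}
\item[(i)] $J$ is associative and $\frd$ acts nontrivially on $J$;
\item[(ii)] $J$ is simple, $\frd$ annihilates its center $Z$, and $T$ is a system over the field $Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $J$ is not associative. Let $M$ be a maximal ideal, $J'=J/M$, and let $Z'$ be the center of $J'$. The associators generate an invariant ideal, which must be $J$. So there is $b\in J$ whose class is not in $Z'$.

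The maps $\varphi_a:M\to J'$, $m\mapsto\delta_a(m)+M$, are homomorphisms of modules over the multiplication algebra of $J$. The module $J'$ is simple, with endomorphism field $Z'$. Hence any $k$ homomorphisms which are independent over $Z'$ define a surjection $M\to J'^{\,k}$. Assume that $\varphi_1\ne0$, and take a $Z'$-linear form $\lambda$ on the span of $\varphi_1,\varphi_b,\varphi_{b^2}$ with $\lambda(\varphi_1)=1$. For every $c\in J'$ there is then $m\in M$ with $\varphi(m)=\lambda(\varphi)c$ for all $\varphi$ in this span. Equation \eqref{eq:key} with $a=m$ gives $\lambda(\varphi_{b^2})-2\lambda(\varphi_b)\ell_b+U_b=0$ on $J'$, against Lemma \ref{le:indep}. Therefore $\varphi_1=0$ for all $x,y$. This says that $M$ is invariant, so $M=0$ and $J$ is simple.

The right hand side of \eqref{eq:key} is $Z$-linear in $a$. For $z\in Z$ we thus get $\delta_{b^2}(z)-2\delta_b(z)\ell_b+\delta_1(z)U_b=0$. By Lemma \ref{le:indep}, $\frd(Z)=0$.

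If $J$ is associative and $\frd(J)=0$, then $J=Z$ is a field by Proposition \ref{pr:simple}. In both situations, \eqref{eq:I1} gives $\fm{z(ax)}y=z\cdot\fm{ax}y=\fm{(z\cdot a)x}y$ for $z\in Z$ and $a\in J$. Hence $za=z\cdot a=az$. Thus $Z$ is a subfield of $\End_\bF(T)$ commuting with $J$ and $\frd$, and the triple product is $Z$-trilinear.
\end{proof}

In case (ii) we replace $\bF$ by $Z$. If then $J=\bF$, the system is balanced. The next two sections deal with $J\ne\bF$.

\section{Hermitian systems}\label{se:herm}

A Jordan algebra is of \emph{Clifford type} if it is the algebra $\bF1\oplus W$ of a nondegenerate symmetric bilinear form, with $\dim W\ge2$. In this section $T$ is simple, and $J\ne\bF$ is central simple and not of Clifford type.

Let $R$ be the universal unital special envelope of $J$, with the involution $*$ that fixes $J$. Then $T$ is an $R$-module, and the derivations of $J$ extend to derivations of $R$ commuting with $*$. Zelmanov's theorem \cite{Z83,MZ} asserts that a simple special Jordan algebra is a field, or is of Clifford type over its center, or equals $H(R,*)$ for every $*$-envelope $R$. Hence $J=H(R,*)$.

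By \eqref{eq:assoc}, $[J,J]$ generates $R$ as an ideal. A proper $*$-stable ideal of $R$ meets $J$ trivially, so it consists of skew elements $k$. For $a,b\in J$, the element $[k,a]$ is symmetric, so it vanishes and $k$ is central. Then $k[a,b]$ is symmetric, so it vanishes too, and $k=0$. Thus $R$ is $*$-simple. In particular, its nonzero skew central elements are invertible.

The next proof uses the method of the theory of differential identities of Kharchenko and Chuang (see \cite{BMM}).

\begin{lemma}\label{le:inner}
Let $(\delta_b)_{b\in J}$ be a linear family of derivations of $J$ satisfying \eqref{eq:family}. Then there is a unique skew element $k\in R$ such that $\delta_b=\ad(k\cdot b)$ for all $b\in J$.
\end{lemma}
\begin{proof}
If all the $\ad(k\cdot b)$ vanish, then $k$ and $kb$ are central, so $k[J,J]=0$ and $k=0$. This proves uniqueness. The conditions on $k$ are linear, so we may assume that $\bF$ is algebraically closed. There are three cases:
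\begin{enumerate}
\item[(a)] $R=B\times B^{\mathrm{op}}$ with $B$ central simple, and $J=B^+$;
\item[(b)] $R=B$ is central simple of infinite dimension;
\item[(c)] $R$ is a matrix algebra, and $J$ has degree at least $3$.
\end{enumerate}

We first show that each $\delta_b$ is inner. In case (c) this is the Skolem-Noether theorem. In cases (a) and (b), the central simple algebra $\cE=B\otimes B^{\mathrm{op}}$ acts faithfully on $B$. Fix $b\in J\setminus\bF$. By \eqref{eq:key}, there is $m\in\cE$ such that the operator
\[
\Phi=\delta_{b^2}-(b\otimes1+1\otimes b)\delta_b+(b\otimes b)\delta_1-m
\]
vanishes on $J$. We claim that $\Phi=0$ on $B$.

This needs a proof only in case (b), where $\Phi=-\Phi\circ*$. The space $\cD=\cE+\cE\delta_1+\cE\delta_b+\cE\delta_{b^2}$ is an $\cE$-bimodule of finite length, with all composition factors isomorphic to $\cE$. Those of $\cD\circ*$ are isomorphic to $\cE\circ*$. An isomorphism $\cE\to\cE\circ*$ would send $1$ to an operator commuting with $\cE$, that is, to a scalar. This would give an identity $r^*=\sum p_irq_i$, with the $q_i$ independent. Then $\sum p_is\otimes q_i=\sum p_i\otimes q_is^*$ for all $s\in B$, so the $p_i$ would span a nonzero finite-dimensional right ideal, which is impossible. Hence $\cD\cap(\cD\circ*)=0$, and the claim follows.

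The triples $(m_1,m_2,m_3)$ with $m_1\delta_{b^2}+m_2\delta_b+m_3\delta_1\in\cE$ form a subbimodule of $\cE^3$. It therefore equals $\cE\otimes S$ for a subspace $S\subseteq\bF^3$. It contains a triple with independent entries, so $S=\bF^3$ and $\delta_1,\delta_b\in\cE$. A derivation $\delta=\sum p_i\otimes q_i\in\cE$ satisfies $\sum[p_i,r]\otimes q_i=\delta(r)\otimes1$, and hence is inner.

In all cases we can now write $\delta_b=\ad\kappa(b)$, with $\kappa(b)$ skew. The family $\ad(\kappa(1)\cdot b)$ satisfies \eqref{eq:family}. After subtracting it we may assume that $\delta_1=0$, and \eqref{eq:key} becomes $\delta_{b^2}=2\ell_b\delta_b$.

In cases (a) and (b) this holds on all of $B$, by the claim. Denoting the component in $B$ by $\kappa$ too, we get
\[
\kappa(b^2)\otimes1-1\otimes\kappa(b^2)=(b\otimes1+1\otimes b)\bigl(\kappa(b)\otimes1-1\otimes\kappa(b)\bigr).
\]
So $b\otimes\kappa(b)=\kappa(b)\otimes b$ in $(B/\bF)\otimes(B/\bF)$, and $\kappa(b)\in\bF b+\bF$ for $b\notin\bF$. In case (b) this forces $\kappa(b)=0$. In case (a), linearity gives $\delta_b=\lambda\ad b$ on $B$ for a fixed scalar $\lambda$, and we take $k=(\lambda,-\lambda)$.

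In case (c), $\kappa$ is linear and $\kappa(1)=0$. Let $e$ be a primitive idempotent of $J$, and put $e'=1-e$. As $\delta_e(e)=0$, $\kappa(e)$ commutes with $e$. As $\delta_e=2\ell_e\delta_e$, it also commutes with $e'Je'$. This Jordan algebra has degree at least $2$, so it generates $e'Re'$. Thus $e'\kappa(e)$ is a skew multiple of $e'$, and $\kappa(e)\in eRe$. Write $1$ as a sum of orthogonal primitive idempotents, one of them being $e$. Then $\kappa(1)=0$ gives $\kappa(e)=0$. Since the primitive idempotents span $J$, we get $\kappa=0$.
\end{proof}

\begin{theorem}\label{th:herm}
Let $T$ be a simple system whose Jordan algebra $J\ne\bF$ is central simple and not of Clifford type. Then $T$ is hermitian.
\end{theorem}
\begin{proof}
Let $k(x,y)$ be the element attached by Lemma \ref{le:inner} to the family \eqref{eq:delta}. By uniqueness, it is bilinear and skew symmetric in $x,y$. Put $h(x,y)=\frac12\bigl(\fm xy-k(x,y)\bigr)$, so that $h(y,x)=h(x,y)^*$ and $h(x,y)+h(y,x)=\fm xy$.

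For $a\in J$ let $\mu(a;x,y)=h(ax,y)-ah(x,y)$. By \eqref{eq:I1}, $\mu$ is skew. Write $s=\fm xy$ and $k=k(x,y)$. By \eqref{eq:I2}, $d_{ax,y}$ acts on $J$ as $\ad\bigl(k\cdot a-\frac12[a,s]\bigr)$, and $k\cdot a-\frac12[a,s]=(ah(x,y))^*-ah(x,y)$. But $d_{ax,y}$ also acts as $\ad\bigl(h(ax,y)^*-h(ax,y)\bigr)$. Hence $\mu$ is central. Now
\[
\mu(a^2;x,y)=\mu(a;ax,y)+a\mu(a;x,y),
\]
so $a\mu(a;x,y)$ is central as well. Therefore $\mu(a;x,y)=0$ for $a\notin\bF$, and then for all $a$. Thus $h$ is a hermitian form, and it is nondegenerate because $\fm{.}{.}$ is. By Lemma \ref{le:rigid}, the product of $T$ is the one in Example \ref{ex:herm}.
\end{proof}

\section{Jordan algebras of Clifford type}\label{se:cliff}

Let now $T$ be simple and $J=\bF1\oplus W$, with $w\cdot w'=(w,w')1$ and $n=\dim W\ge2$. Then $T$ is a module for the Clifford algebra $\Cl(W)$. Extend the form to $J$ by $(1,1)=1$ and $(1,W)=0$, and put $\nu(x,y)=(1,\fm xy)$. The derivations of $J$ take values in $W$, so \eqref{eq:I1} gives
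\begin{equation}\label{eq:nu}
(a,\fm xy)=\nu(ax,y)\qquad(a\in J).
\end{equation}
Hence $\nu$ is a nondegenerate symmetric form for which $W$ is self-adjoint, and it determines $\fm{.}{.}$.

\begin{lemma}\label{le:small}
Assume that $n=2$ or $3$, or that $n=5$ and the center of $\Cl(W)$ acts on $T$ by scalars. Then $T$ is hermitian.
\end{lemma}
\begin{proof}
Let $R$ be $\Cl(W)$ if $n\le3$, and its $16$-dimensional image in $\End_\bF(T)$ if $n=5$. The involution fixing $W$ makes $R$ a $*$-simple algebra with $H(R,*)=J$. Let $\tr:R\to\bF$ be the projection along $W$ and the skew elements. It is a nondegenerate $*$-invariant trace. The formula $2\tr\bigl(rh(x,y)\bigr)=\nu(rx,y)$ defines a nondegenerate hermitian form $h$, and $h(x,y)+h(y,x)=\fm xy$ by \eqref{eq:nu}. Now apply Lemma \ref{le:rigid}.
\end{proof}

Assume that $n\ge4$ and that $\bF$ is algebraically closed. (Extension of scalars preserves simplicity, by Proposition \ref{pr:simple}.) As in \cite{E07}, the identities will be tested on extreme weight vectors. Let $m=\lfloor n/2\rfloor$, or $m=7$ if $n$ is infinite. Choose $f_1,\dots,f_m,g_1,\dots,g_m\in W$ with $(f_i,f_j)=(g_i,g_j)=0$ and $2(f_i,g_j)=\delta_{ij}$. Let $W_0$ be their orthogonal complement, and put
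\[
M=\{x\in T:f_ix=0\text{ for all }i\},\qquad G_j=g_{m-j+1}\cdots g_m,\qquad G=G_m .
\]
Then $T$ is the direct sum of the $2^m$ copies $g_{i_1}\cdots g_{i_j}M$ of $M$. All of them except $GM$ lie in some $f_iT$, and so are orthogonal to $M$ for $\nu$. Hence $\beta(x,y)=\nu(x,Gy)$ is a nondegenerate form on $M$, and $\beta(y,x)=(-1)^{m(m-1)/2}\beta(x,y)$.

For $x,y,z\in M$, equation \eqref{eq:nu} gives
\begin{gather*}
\fm x{Gy}=\beta(x,y)+w(x,y),\quad\text{with }w(x,y)\in W_0,\\
\fm{g_ix}{Gy}=2\beta(x,y)g_i,\qquad\fm x{f_iGy}=2\beta(x,y)f_i,
\end{gather*}
and $\fm x{G_jz}=0$ for $j\le m-2$. So $d_{x,Gy}(g_i)=2\beta(x,y)g_i$ and $d_{x,Gy}(f_i)=-2\beta(x,y)f_i$. In particular $d_{x,Gy}$ preserves $M$, and
\[
2L(x,Gy)G_jz=G_j\bigl((1-2j)\beta(x,y)z+(-1)^jw(x,y)z-d_{x,Gy}z\bigr).
\]
By \eqref{eq:I2}, $L(g_it,Gy)=[g_i,L(t,Gy)]$ for all $t\in T$. Hence $2L(G_jz,Gy)x=G_jP_j$, where
\[
P_1=2\beta(z,y)x+2w(z,y)x,\qquad P_2=4\beta(z,y)x,\qquad P_j=0\quad(j\ge3).
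\]
Finally, $2\fm x{G_jz}Gy=G_jQ_j$, where
\begin{gather*}
Q_j=0\quad(j\le m-2),\qquad Q_{m-1}=4\beta(x,z)y,\\
Q_m=2\beta(x,z)y+2(-1)^mw(x,z)y .
\end{gather*}
Since $L(x,Gy)G_jz+L(G_jz,Gy)x=\fm x{G_jz}Gy$, the vector
\[
E_j=(1-2j)\beta(x,y)z+(-1)^jw(x,y)z+P_j-Q_j
\]
equals $d_{x,Gy}z$. So it is the same for $j=1,\dots,m$. We now go through the cases.

\begin{itemize}
\item If $n$ is infinite, $E_3=E_5$ gives $\beta=0$, a contradiction.

\item Let $n=2m$, so that $w=0$.

For $m=2$, $\beta$ is alternating, and $E_1=E_2$ reads $\beta(x,y)z=\beta(z,y)x+\beta(x,z)y$. Hence $\dim M=2$.

For $m=3$, $\beta$ is alternating, and $E_1=E_2$ with $z=y$ gives $6\beta(x,y)y=0$, a contradiction.

For $m\ge4$, $E_1=E_2$ reads $\beta(x,y)z=\beta(z,y)x$, so $\dim M=1$. Then $E_1=E_3$ gives $6=0$ if $m\ge5$, and $10=0$ if $m=4$.

\item Let $n=2m+1$ and $W_0=\bF\gamma$, with $\gamma^2=1$. Then $w(x,y)=\beta(\gamma x,y)\gamma$ and $\beta(\gamma x,y)=(-1)^m\beta(x,\gamma y)$. Let $M_\pm$ be the eigenspaces of $\gamma$ in $M$. We may assume that $M_+\ne0$.

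For $m=2$, take $x,y\in M_+$ with $\beta(x,y)=1$, and $z\in M_-$. Then $E_1=0$ and $E_2=-4z$, so $M=M_+$. The central element $\gamma[f_1,g_1][f_2,g_2]$ therefore acts as $1$, and Lemma \ref{le:small} applies.

For $m\ge3$, take $z=x\in M_+$. Then $E_1=E_3$ reads $8\beta(x,y)x+Q_3=0$. If $m\ge5$, or if $m=3$ (where $\beta(x,x)=0$), we have $Q_3=0$, a contradiction. If $m=4$, take $y=x$ with $\beta(x,x)\ne0$ to get $12=0$, again a contradiction.
\end{itemize}

Two possibilities are left. In each of them the module $T$ and the form $\nu$ are unique up to isomorphism, and hence so is the system, by Lemma \ref{le:rigid}. Both occur. The simple superalgebra $F(4)$ has even part $\frso_7\oplus\frsl_2$, and its odd part consists of two spin modules for $\frso_7$. In characteristic $5$, the simple superalgebra $\el$ of \cite{E07} has even part $\frso_{11}$, and its odd part is the spin module. In both of them the subalgebra $\frso_3\cong\frsl(V)$ of the orthogonal algebra gives a decomposition \eqref{eq:g}, with $n=4$ and $n=8$ respectively. We have proved:

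\begin{theorem}\label{th:cliff}
Let $T$ be a simple system with $J$ of Clifford type. Then either $T$ is hermitian, or $(\dim J,\dim T)=(5,8)$ and $\frg(T)$ is a form of $F(4)$, or the characteristic is $5$, $(\dim J,\dim T)=(9,16)$ and $\frg(T)$ is a form of $\el$. \qed
\end{theorem}

\section{Commutative associative coordinates}\label{se:assoc}

We turn to case (i) of Theorem \ref{th:J}. In this section and the next one we write $A$ for $J$ and $ab$ for its product. Let $\sigma_{x,y}\in\Der A$ be the action of $d_{x,y}$, and let $c_{a,b}$ be the commutator of the operators $a$ and $b$ on $T$. Thus
\begin{equation}\label{eq:c}
a(bx)=(ab)x+\tfrac12c_{a,b}x ,
\end{equation}
and $T$ need not be an $A$-module in the usual sense.

By \eqref{eq:I2} and \eqref{eq:assoc}, $c_{a,b}$ lies in $\frd$ and commutes with $A$. It follows that $\fm{c_{a,b}x}y=-\fm x{c_{a,b}y}$, that $c_{ab,f}=ac_{b,f}+bc_{a,f}$, and that $2c_{a,b}^2=[c_{a^2,b},b]=0$. Using \eqref{eq:I2}, and computing $\fm{a(bx)}y$ in two ways, we get
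\begin{equation}\label{eq:sigma}
\sigma_{x,by}(a)=\sigma_{bx,y}(a)=b\sigma_{x,y}(a)+\fm{c_{a,b}x}y .
\end{equation}

In characteristic $p>0$ the algebra $A$ is local, because $a^pA$ is an invariant ideal for each $a$. In general we can localize.

\begin{lemma}\label{le:loc}
Let $\frp$ be a prime ideal of $A$. By inverting the elements of $A\setminus\frp$, one embeds $T$ in a simple system $T_\frp$ with Jordan algebra $A_\frp$.
\end{lemma}
\begin{proof}
Fix $s\notin\frp$. Both $A$ and $T$ are modules over the polynomial ring $\bF[X]$, with $X$ acting as $s$. For a multilinear map $\varphi$ between $\bF[X]$-modules, put $\Delta_i\varphi=\varphi(\dots,Xx_i,\dots)-X\varphi(\dots,x_i,\dots)$. Call $\varphi$ polydifferential if the $\Delta_i$ act nilpotently on it. These maps are closed under composition, and they extend uniquely to polydifferential maps of the localizations at $X$. So multilinear identities among them are preserved.

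For the action of $A$ on $T$, the $\Delta_i$ give multiples of $c_{a,s}x$. For $\fm{.}{.}$, they give multiples of $\sigma_{x,y}(s)$. Both expressions are $\bF[X]$-bilinear, by \eqref{eq:sigma} and the formulas before it. Hence these two maps are polydifferential, and so is $\tau$, by \eqref{eq:rule}. We obtain a triple product on $T_s$ satisfying \eqref{eq:FK1} and \eqref{eq:FK2}, with a form $T_s\times T_s\to A_s$.

The kernel of $A\to A_s$ is a proper invariant ideal, so it is $0$. By contraction to $A$, $A_s$ has no invariant ideals but $0$ and $A_s$. Hence it acts faithfully on $T_s$ and equals $\fm{T_s}{T_s}$. The radical of the form is a submodule, and a power of $s$ takes each of its elements to the image of the radical of $T$. So it is $0$. Thus $T_s$ is a simple system containing $T$, and $T_\frp$ is the direct limit of the $T_s$.
\end{proof}

\emph{Assume from now on that $A$ is local.} The following remark will be used repeatedly: if some elements generate an invariant ideal of $A$, then either all of them vanish or one of them is a unit.

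Let $N=\sum_{a,b}c_{a,b}T$. This is an invariant submodule, and $T/N$ is an $A$-module in the usual sense.

\begin{lemma}\label{le:N}
If $N\ne0$, then $T/N$ is free of rank $1$ or $2$, and for $c=c_{a,b}$
\begin{equation}\label{eq:modN}
\fm{cx}yz+\fm{cy}zx+\fm{cz}xy\in N .
\end{equation}
\end{lemma}
\begin{proof}
As $c$ is a derivation of $T$, $c\tau(x,y,z)$ is the cyclic sum of the elements
\[
\begin{split}
\tau(x,y,cz)=c\tau(x,y,z)+[d_{x,y},c]z&+\fm x{cz}y-\fm y{cz}x\\&-\fm xzcy+\fm yzcx .
\end{split}
\]
Hence
\begin{equation}\label{eq:ctau}
2c\tau(x,y,z)+\sum_{\text{cyclic}}\bigl([d_{x,y},c]+2\fm{cx}y\bigr)z=0 .
\end{equation}
The operator $[d_{x,y},c]=c_{\sigma_{x,y}(a),b}+c_{a,\sigma_{x,y}(b)}$ is central and nilpotent in $\cR$, and its image lies in $N$. This gives \eqref{eq:modN}.

Since $\fm NT\ne0$, some $\fm{cx}y$ is a unit. Then \eqref{eq:ctau} shows that $T=\cR x+\cR y+cT$, and so $T=\cR x+\cR y$ because $c^2=0$. The $c_{a,b}$ generate a nil ideal of $\cR$, so $N\ne T$ by Nakayama's lemma. Take a minimal set of generators of $T/N$. The coefficients of the relations among them generate a proper ideal of $A$. This ideal is invariant, as one sees by applying $\frd$ to a relation. So it is $0$.
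\end{proof}

\begin{proposition}\label{pr:cases}
One of the following holds.
\begin{enumerate}
\item[(a)] There is an invariant submodule $\cL$ such that $T/\cL$ is a free $A$-module of rank $1$. Moreover, $N=0$ or $N=\cL$.
\item[(b)] There is an invariant submodule $P$ such that $T/P$ is a free $A$-module of rank $2$, $\sigma_{P,T}=0$, and $\fm{.}{.}$ identifies $P$ with the dual module $(T/P)^*$.
\item[(c)] $N=0$ and $T$ is free of rank $2$.
\item[(d)] $N=0$, $T$ is free of rank $3$, and the forms $\omega_a(x,y)=\sigma_{x,y}(a)$, $a\in A$, generate $\bigwedge^2T^*$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let first $N\ne0$. By Proposition \ref{pr:simple}, $\fm NN=0$, and hence $c_{a,b}N=0$. If $T/N$ has rank $1$ we get (a). Otherwise, let $e_1,e_2$ represent a basis of $T/N$, and let $z\equiv z_1e_1+z_2e_2$. Equation \eqref{eq:modN} gives
\[
\fm{ce_1}z=\fm{ce_1}{e_2}z_2,\qquad\fm{ce_2}z=-\fm{ce_1}{e_2}z_1 .
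\]
These expressions are $A$-linear in $z$, so $\sigma_{ce_i,T}=0$ by \eqref{eq:I1}. The $ce_i$ generate $N$, so $\sigma_{N,T}=0$. Some $\fm{ce_1}{e_2}$ is a unit, so the injection $N\to(T/N)^*$ is onto. This is (b).

Now let $N=0$. Then $T$ is an $A$-module, and the $\omega_a$ are alternating $A$-bilinear forms, by \eqref{eq:sigma}. They generate an invariant module $\Omega$ of forms. From \eqref{eq:I3} and \eqref{eq:I1} we get
\begin{equation}\label{eq:E}
d_{ax,y}z-a\,d_{x,y}z=\tfrac12\omega_a(x,y)z+\omega_a(y,z)x+\omega_a(z,x)y .
\end{equation}
In the identity $[\sigma_{x,y},\sigma_{z,t}]=\sigma_{d_{x,y}z,t}+\sigma_{z,d_{x,y}t}$, replace $x$ by $ax$ and subtract $a$ times the original identity. The left hand side becomes $-\omega_a(z,t)\sigma_{x,y}$, and by \eqref{eq:E} the result is
\begin{equation}\label{eq:wedge}
\omega\wedge\omega'=0\qquad(\omega,\omega'\in\Omega).
\end{equation}
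Let $P=\{p\in T:\sigma_{p,T}=0\}$. This is a proper invariant submodule, so $\fm PP=0$, and $\fm{.}{.}$ is $A$-bilinear on $P\times T$. The same operation, applied to the identity $\sigma_{x,y}(\fm pz)=\fm{d_{x,y}p}z+\fm p{d_{x,y}z}$, gives
\begin{equation}\label{eq:wedgeP}
\omega\wedge\fm p{.}=0\qquad(\omega\in\Omega,\ p\in P).
\end{equation}
What follows is the classical description of the linear spaces of decomposable $2$-forms, adapted to the ring $A$.

There are $\omega\in\Omega$ and $e_1,e_2\in T$ with $\omega(e_1,e_2)=1$. By \eqref{eq:wedge}, $\omega=\alpha_1\wedge\alpha_2$ with $\alpha_i(e_j)=\delta_{ij}$. Let $T'=\ker\alpha_1\cap\ker\alpha_2$, and let $I'$ be the ideal generated by $\Omega(T',T)$. For $D\in\frd$ and $x\in T'$ we have $\omega(Dx,y)=-(D\omega)(x,y)\in I'$, so $DT'\subseteq T'+I'T$. Hence $I'$ is invariant.

If $I'=0$, then $P=T'$, and $P$ embeds in $(T/P)^*$. The entries of the pairing between $P$ and $T/P$ generate an invariant ideal, and so do its $2\times2$ minors. Hence the image of $P$ is a direct summand. If its rank is $0$ or $2$ we get (c) or (b). If its rank is $1$ we get (a), with $\cL=P^\perp$.

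If $I'=A$, take $\omega'\in\Omega$ with a unit value on $T'\times T$. By \eqref{eq:wedge}, $\omega'$ vanishes on $T'\times T'$. So $\omega'=\lambda\omega+\alpha_1\wedge\xi_1+\alpha_2\wedge\xi_2$, where the $\xi_i$ vanish on $e_1$ and $e_2$. After changing $e_1,e_2$ by a matrix in $SL_2(A)$, there is $e_3\in T'$ with $\xi_1(e_3)=1$ and $\xi_2(e_3)=0$. Then $\omega'\wedge\omega'=0$ gives $\xi_2=0$. With $\alpha_3=\xi_1$, both $\alpha_1\wedge\alpha_2$ and $\alpha_1\wedge\alpha_3$ lie in $\Omega$. By \eqref{eq:wedge}, every element of $\Omega$ has the form $\alpha_1\wedge\xi+\mu\,\alpha_2\wedge\alpha_3$.

Let $\cL=\ker\alpha_1$, and let $I''$ be the ideal generated by $\Omega(\cL,\cL)$, that is, by the coefficients $\mu$. Let $D\in\frd$ and $x\in\cL$. Evaluating $D(\alpha_1\wedge\alpha_3)$ at $(e_2,e_3)$ gives $\alpha_1(De_2)\in I''$. Evaluating $D(\alpha_1\wedge\alpha_2)$ at $(x,e_2)$ then gives $\alpha_1(Dx)\in I''$. So $D\cL\subseteq\cL+I''e_1$, and $I''$ is invariant. If $I''=0$ we get (a). Otherwise some $\mu$ is a unit, and \eqref{eq:wedge} shows first that $\alpha_2\wedge\alpha_3\in\Omega$, and then that the three forms $\alpha_i\wedge\alpha_j$ generate $\Omega$. Thus $P=\bigcap\ker\alpha_i$, and $P=0$ by \eqref{eq:wedgeP}. This is (d).
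\end{proof}

\section{Five families of triple systems}\label{se:five}

By \eqref{eq:c}, \eqref{eq:sigma}, \eqref{eq:I1} and \eqref{eq:rule}, a system with associative $A$ is determined by the values of $c_{a,b}$, $\fm{.}{.}$, $\sigma$ and $\tau$ on a set of generators. In the following tables, the values which are neither listed nor obtained by symmetry are $0$. A \emph{frame} on $A$ consists of three commuting derivations $\partial_i$, three elements $a_j$ with $\partial_i(a_j)=\delta_{ij}$, and a unit $u$.

\medskip\noindent\textbf{Type I.} Let $\cL$ be a Lie-Rinehart algebra over $A$ with anchor $\rho\ne0$. That is, $\cL$ is a Lie algebra and an $A$-module, $\rho:\cL\to\Der A$ is an $A$-linear homomorphism, and $[x,ay]=a[x,y]+\rho(x)(a)y$. Let $\dv:\cL\to A$ be a linear map with $\ker\rho\cap\ker\dv=0$ and
\begin{equation}\label{eq:div}
\dv(ax)=a\dv x+\rho(x)(a),\quad\dv[x,y]=\rho(x)(\dv y)-\rho(y)(\dv x).
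\end{equation}
Let $q\in A$. Then $T=Ae\oplus\cL$ and, for $x,y\in\cL$,
\begin{gather*}
\fm ee=q,\qquad\fm ex=-\tfrac12\dv x,\qquad\sigma_{e,x}=\rho(x),\\
\tau(e,x,y)=[x,y]+\tfrac12(\dv x)y-\tfrac12(\dv y)x .
\end{gather*}

\medskip\noindent\textbf{Type II.} Let $[a,b]=a\partial(b)-b\partial(a)-\pi(a,b)$ be a nonzero Jacobi bracket on $A$. That is, $\partial$ is a derivation, $\pi$ is a skew symmetric biderivation, and $[.,.]$ is a Lie bracket. Then $T=Ae_1\oplus Ae_2\oplus Af_1\oplus Af_2$ and
\begin{gather*}
\fm{e_i}{f_j}=\delta_{ij},\qquad\sigma_{e_1,e_2}=\partial,\\
c_{a,b}e_1=\pi(a,b)f_2,\qquad c_{a,b}e_2=-\pi(a,b)f_1,\\
\tau(e_1,e_2,f_1)=e_2,\qquad\tau(e_1,e_2,f_2)=-e_1,\\
\tau(f_1,f_2,e_1)=f_2,\qquad\tau(f_1,f_2,e_2)=-f_1 .
\end{gather*}

\medskip\noindent\textbf{Type III.} Let $\partial\ne0$ be a derivation and $(q_{ij})$ a symmetric $2\times2$ matrix over $A$. Then $T=Ae_1\oplus Ae_2$, $\fm{e_i}{e_j}=q_{ij}$ and $\sigma_{e_1,e_2}=\partial$.

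\medskip\noindent\textbf{Type IV.} Given a frame, $T=Ae_1\oplus Ae_2\oplus Ae_3$ and
\[
\sigma_{e_i,e_j}=u\partial_k\quad((i,j,k)\text{ cyclic}),\qquad\tau(e_1,e_2,e_3)=\textstyle\sum_i\partial_i(u)e_i .
\]

\medskip\noindent\textbf{Type V.} Given a frame and $q\in A$, take the table of type I for $\cL=\bigoplus A\partial_i$, with $\rho$ the inclusion and $\dv(\sum b_i\partial_i)=u\sum\partial_i(b_i/u)$. Add to it
\[
c_{a,b}e=\{a,b,.\}\in\cL,\quad\text{where }\{b_1,b_2,b_3\}=u\det\bigl(\partial_i(b_j)\bigr).
\]

\begin{theorem}\label{th:five}
Let $T$ be a simple system such that $A=J$ is associative and local, and $\frd$ acts nontrivially on $A$. Then $T$ is of one of the types \textup{I--V}.
\end{theorem}
\begin{proof}
We follow the cases in Proposition \ref{pr:cases}. Recall from \eqref{eq:I3} that
\begin{equation}\label{eq:dxx}
d_{x,y}x=\fm xyx-\fm xxy .
\end{equation}

\emph{Case} (a). Write $T=Ae\oplus\cL$. By Proposition \ref{pr:simple}, $\fm\cL\cL=0$. Hence $\sigma_{\cL,\cL}=0$ and $c_{a,b}\cL=0$. For $x,y\in\cL$ define
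\begin{gather*}
q=\fm ee,\qquad\rho(x)=\sigma_{e,x},\qquad\dv x=-2\fm ex,\\
[x,y]=d_{e,x}y-\tfrac12(\dv x)y .
\end{gather*}
Then $\rho$ is $A$-linear by \eqref{eq:sigma}, and the first equation in \eqref{eq:div} follows from \eqref{eq:I1}. The bracket is skew symmetric by \eqref{eq:I3}, and it satisfies the Leibniz rule.

We have $d_{e,x}e=-\frac12(\dv x)e-qx$. Applying the derivation $d_{e,x}$ to $\sigma_{e,y}$ and to $\fm ey$, we obtain $[\rho(x),\rho(y)]=\rho([x,y])$ and the second equation in \eqref{eq:div}. So $(\rho,\dv)$ is a homomorphism from $\cL$ to the Lie algebra $\Der A\ltimes A$. It is injective because $\fm{.}{.}$ is nondegenerate, and hence $\cL$ is a Lie algebra.

For $x,y,z\in\cL$ and $t\in T$, \eqref{eq:I3} gives $d_{x,y}t\in\cL$. So $\fm{d_{x,y}z}t=-\fm z{d_{x,y}t}=0$, and $\tau(x,y,z)=0$. If $N=0$, we have obtained type I.

Let $N=\cL$. Then $\cL$ is generated by the elements $X_{a,b}=c_{a,b}e$, and $\dv X_{a,b}=0$. Write $y(a)$ for $\rho(y)(a)$, and put $\{a,b,f\}=X_{a,b}(f)=\dv(fX_{a,b})$. This is alternating, since $2\{a,b,a\}=\dv X_{a^2,b}=0$. Applying $d_{e,y}$ to $c_{a,b}e$ gives
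\[
[y,X_{a,b}]=X_{y(a),b}+X_{a,y(b)}-(\dv y)X_{a,b}.
\]
Replace $y$ by $fy$ and subtract $f$ times this identity. The result is
\begin{equation}\label{eq:nambu}
\{a,b,f\}y=y(a)X_{b,f}+y(b)X_{f,a}+y(f)X_{a,b}.
\end{equation}
The elements $\{a,b,f\}$ generate the ideal $\fm NT=A$, so some $u=\{a_1,a_2,a_3\}$ is a unit. Put $\partial_1=u^{-1}X_{a_2,a_3}$, and cyclically. Then $\partial_i(a_j)=\delta_{ij}$, and \eqref{eq:nambu} gives $y=\sum y(a_i)\partial_i$ for all $y\in\cL$. So $\rho$ is injective, the $\partial_i$ commute, $\{.,.,.\}$ is $u$ times the Jacobian, and $\dv(u\partial_i)=0$. This is type V.

\smallskip
\emph{Case} (b). Let $e_1,e_2$ represent a basis of $T/P$, and let $f_1,f_2$ be the dual basis of $P$. Replacing $e_i$ by $e_i-\frac12\sum_j\fm{e_i}{e_j}f_j$, we get $\fm{e_i}{e_j}=0$. Put $\partial=\sigma_{e_1,e_2}$ and $\pi(a,b)=\fm{c_{a,b}e_1}{e_2}$. As $c_{a,b}T\subseteq P$, the operator $c_{a,b}$ acts as in the table.

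The form takes constant values on the four generators, so $\fm{\tau(x,y,z)}t$ is alternating on them. Its value at $(e_1,e_2,f_1,f_2)$ is $1$, because $d_{e_1,e_2}f_1\in P$. An element of $T$ is determined by its pairings with the generators, so $\tau$ is as in the table.

It remains to check the Jacobi identity. Let $D_a=d_{ae_1,e_2}=d_{e_1,ae_2}$. By \eqref{eq:sigma} and \eqref{eq:dxx}, $D_a(b)=a\partial(b)-\pi(a,b)$ and $D_ae_i=-\frac12\partial(a)e_i$. So $D_a$ acts on $\bigwedge^2(T/P)\cong A$ as $[a,.]$. Using \eqref{eq:I2}, we see that $[D_a,D_b]\equiv D_{[a,b]}$ modulo the span of $d_{P,T}$ and $c_{A,A}$. This span acts trivially on $\bigwedge^2(T/P)$. Indeed, by \eqref{eq:I3}, $d_{p,y}$ induces on $T/P$ the traceless $A$-linear map $z\mapsto\fm pyz-2\fm pzy$. Hence $a\mapsto[a,.]$ is a homomorphism, and we get type II.

\smallskip
\emph{Case} (c) is type III.

\smallskip
\emph{Case} (d). Choose a basis $\omega_{a_1},\omega_{a_2},\omega_{a_3}$ of $\bigwedge^2T^*$ and a generator $v$ of $\bigwedge^3T^*$. The equations $\omega_{a_i}=v(e_i,.,.)$ define a basis $e_1,e_2,e_3$ of $T$. Put $u=v(e_1,e_2,e_3)$ and $D_k=\sigma_{e_i,e_j}$ for $(i,j,k)$ cyclic. The derivations $\partial_k=u^{-1}D_k$ satisfy $\partial_k(a_l)=\delta_{kl}$. Their $A$-span is the span of $\sigma_{T,T}$, which is closed under the bracket. So they commute.

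Write $q_{ij}=\fm{e_i}{e_j}$ and $\tau(e_1,e_2,e_3)=\sum t_ie_i$. Then
\[
d_{e_1,e_2}e_2=q_{22}e_1-q_{12}e_2,\qquad d_{e_1,e_2}e_3=\textstyle\sum t_ie_i+q_{23}e_1-q_{13}e_2 ,
\]
and hence $[D_3,D_1]=-\sum_jq_{2j}D_j+t_3D_1-t_1D_3$. On the other hand, $[D_3,D_1]=\partial_3(u)D_1-\partial_1(u)D_3$. Comparing these equations and their cyclic shifts gives $q_{ij}=0$ and $t_i=\partial_i(u)$. This is type IV.
\end{proof}

\begin{proposition}\label{pr:converse}
Let $A$ be a unital commutative associative algebra with the data of one of the types \textup{I--V}. Assume that no ideal but $0$ and $A$ is stable under the derivations involved (respectively $\rho(\cL)$; $\partial$ and $\pi(A,.)$; $\partial$; and, for the last two types, the $\partial_i$). Then the table defines a simple system.
\end{proposition}
\begin{proof}
In each table the form is nondegenerate, and its values span a nonzero invariant ideal. By Proposition \ref{pr:simple}, it is enough to establish \eqref{eq:FK1} and \eqref{eq:FK2}.

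For type I, let $\Lambda$ be the Grassmann algebra on $\theta_1,\theta_2$, and consider the Lie superalgebra $(\Lambda\otimes\cL)\oplus\bigoplus_i(\Lambda\otimes A)\partial_{\theta_i}$. Extend $\dv$ to it in the usual way, by $\Dv(\lambda x)=\lambda\dv x$ for $\lambda\in\Lambda$ and $\Dv(f\partial_{\theta_i})=(-1)^{|f|}\partial_{\theta_i}(f)$. The kernel of the cocycle $X\mapsto\Dv X+X(q\theta_1\theta_2)$ is a subalgebra. It is strictly $BC_1$-graded by the $\frsl_2$ generated by $\theta_1\partial_{\theta_2}$ and $\theta_2\partial_{\theta_1}$. Its elements of weight $2$ are $A\theta_1\partial_{\theta_2}$. Its odd elements of weight $1$ are spanned by
\[
ae=a(1-q\theta_1\theta_2)\partial_{\theta_2}\quad\text{and}\quad x=\theta_1x+(\dv x)\theta_1\theta_2\partial_{\theta_2},
\]
and their brackets give the table.

For type II, the Jacobi bracket extends to a Poisson bracket on $A[t^{\pm1/2}]$:
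\[
\{at^k,bt^l\}=\bigl(ka\partial(b)-lb\partial(a)-\pi(a,b)\bigr)t^{k+l-1}.
\]
Tensor it with the Grassmann Poisson superalgebra $\Lambda$ on $\xi_1,\xi_2,\eta_1,\eta_2$, where $\{\xi_i,\eta_j\}=\delta_{ij}$. The subalgebra $\bigoplus_rAt^{1-r/2}\otimes\Lambda^r$ is strictly $BC_1$-graded by the $\frsl_2$ generated by $\xi_1\xi_2$ and $\eta_1\eta_2$. Its system is as in case (b), with $e_i=t^{1/2}\xi_i$ and $P=\sum At^{-1/2}\xi_1\xi_2\eta_i$. The component of $d_{ae_1,e_2}$ in $At$ is a nonzero constant multiple of $at$, and only this component acts on $\bigwedge^2(T/P)$. So, after rescaling $e_1$, the proof of Theorem \ref{th:five} gives the table of the given bracket.

For types III, IV and V, each required identity is a universal polynomial identity over $\mathbb Z[\frac16]$. Its variables are $u^{-1}$ and the iterated derivatives of $u$, $q$, $q_{ij}$ and of the coefficients of the arguments. It is therefore enough to verify it over the algebra of complex formal power series, with the partial derivatives and with arbitrary $u$, $q$, $q_{ij}$.

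For type III, take the system of type I with $A=\bC[[x]]$, $\cL=A\partial$, $\dv\partial=0$ and $q=0$. On $T=A^2$ its form is $\fm yz=\frac12\bigl(\det(y',z)-\det(y,z')\bigr)$. By solving a linear differential equation, we find a basis of determinant $1$ with any prescribed $(q_{ij})$.

For the last two types, let $A=\bC[[x_1,x_2,x_3]]$ and let $\Omega^k$ be the module of $k$-forms. The simple superalgebras $E(3|6)$ and $E(3|8)$ have the following even and odd parts (see \cite{CK99} and \cite[Section 10]{CaK}):
\begin{align*}
E(3|6):&\quad\Der A\oplus(A\otimes\frsl_2),&&\Omega^1(-\tfrac12)\otimes\bC^2,\\
E(3|8):&\quad\Der A\oplus(A\otimes\frsl_2)\oplus d\Omega^1,&&(\Omega^0\oplus\Omega^2)(-\tfrac12)\otimes\bC^2 .
\end{align*}
So both are strictly $BC_1$-graded, with $J=A$. The first one is in case (d) of Proposition \ref{pr:cases}. The second one is in case (a), with $N=\Omega^2$. By the proof of Theorem \ref{th:five}, they have tables IV and V, with $a_i=x_i$. Multiplying $v^{-1}$, or $e$, by a unit $w$ multiplies $u$ by $w^2$, so $u$ is arbitrary. In the second case, adding $y\in\cL$ to $e$ changes $q$ to $q-\dv y$, so $q$ is arbitrary too.
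\end{proof}

\begin{remark}
Let $A=\bC[[x_1,\dots,x_n]]$. Type I gives $S(n|2)$ (its derived algebra if $n=1$) for $\cL=\Der A$, and $W(n|2)$ for the algebra $\cL$ of all differential operators of order at most $1$. Type II gives $H(n|4)$ for a symplectic bracket and $K(n|4)$ for a contact bracket. Over Laurent polynomials in one variable, types I, II and III give $N=4$ superconformal algebras. Types I and II also occur in infinitely many variables.
\end{remark}

\section{Simple strictly $BC_1$-graded Lie superalgebras}\label{se:main}

Theorems \ref{th:J}, \ref{th:herm}, \ref{th:cliff} and \ref{th:five}, together with Lemma \ref{le:loc} and Propositions \ref{pr:dict} and \ref{pr:converse}, give the main result.

\begin{theorem}\label{th:main}
Let $\frg$ be a simple strictly $BC_1$-graded Lie superalgebra of type $C_1$ with nonzero odd part, of any dimension, over a field of characteristic $\ne2,3$. Then $\frg\cong\frg(T)$ for a simple unitary $(-1,-1)$ Freudenthal-Kantor triple system $T$. Every such system, with Jordan algebra $J=K(T,T)$, satisfies one of the following conditions.
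\begin{enumerate}
\item[(i)] $J$ is a field and $T$ is a balanced system over $J$.
\item[(ii)] $T$ is the system of a nondegenerate hermitian form over a unital $*$-simple associative algebra $R$, and $J=H(R,*)$.
\item[(iii)] Over the center of $J$, either $\dim T=8$ and $\frg(T)$ is a form of $F(4)$, or the characteristic is $5$, $\dim T=16$ and $\frg(T)$ is a form of $\el$.
\item[(iv)] $J$ is a differentiably simple commutative associative algebra, and for every prime ideal $\frp$ of $J$ the system $T_\frp$ is of one of the types \textup{I--V}. If $J$ is local, as it always is in positive characteristic, $T$ itself is of one of these types.
\end{enumerate}
Conversely, the systems in \textup{(ii)} and \textup{(iii)}, and those of types \textup{I--V} under the hypothesis of Proposition \ref{pr:converse}, are simple and give simple Lie superalgebras. \qed
\end{theorem}

The theorem applies in particular to finite-dimensional modular Lie superalgebras.

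\begin{corollary}
Let $\frg$ be as in Theorem \ref{th:main}, of finite dimension over an algebraically closed field of characteristic $p>3$. Assume that $\dim J>1$. Then $\frg$ is special linear (modulo its center), or orthosymplectic, or $F(4)$, or $\el$ with $p=5$, or else it is $\frg(T)$ for a system of one of the types \textup{I--V} over $\bF[x_1,\dots,x_r]/(x_1^p,\dots,x_r^p)$, $r\ge1$.
\end{corollary}
\begin{proof}
In case (iv), $J$ is a truncated polynomial algebra by Harper's theorem \cite{H}. In case (ii), $R$ is $M_n(\bF)\times M_n(\bF)^{\mathrm{op}}$, or $M_n(\bF)$ with an orthogonal involution, or $M_{2n}(\bF)$ with a symplectic involution. The hermitian module $T$ is then determined by its dimension. All the possibilities are realized by $\frsl(2n|m)$ modulo its center, $\mathfrak{osp}(m|2n)$ and $\mathfrak{osp}(4n|2m)$. Here $\frsl(V)$ acts through $V\otimes\bF^n$ in the first two cases, and through $V\otimes\bF^{2n}$ in the third.
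\end{proof}

\begin{thebibliography}{99}

\bibitem{A76} B.N. Allison, \emph{A construction of Lie algebras from $J$-ternary algebras}, Amer. J. Math. \textbf{98} (1976), 285--294.

\bibitem{BMM} K.I. Beidar, W.S. Martindale III and A.V. Mikhalev, \emph{Rings with generalized identities}, Marcel Dekker, New York, 1996.

\bibitem{CaK} N. Cantarini and V.G. Kac, \emph{Infinite-dimensional primitive linearly compact Lie superalgebras}, Adv. Math. \textbf{207} (2006), 328--419.

\bibitem{CK99} S.-J. Cheng and V.G. Kac, \emph{Structure of some $\mathbb Z$-graded Lie superalgebras of vector fields}, Transform. Groups \textbf{4} (1999), 219--272.

\bibitem{E07} A. Elduque, \emph{Some new simple modular Lie superalgebras}, Pacific J. Math. \textbf{231} (2007), 337--359.

\bibitem{EKO} A. Elduque, N. Kamiya and S. Okubo, \emph{Simple $(-1,-1)$ balanced Freudenthal Kantor triple systems}, Glasg. Math. J. \textbf{45} (2003), 353--372.

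\bibitem{EO} A. Elduque and S. Okubo, \emph{Special Freudenthal-Kantor triple systems and Lie algebras with dicyclic symmetry}, arXiv:1004.1125.

\bibitem{H} L.R. Harper, \emph{On differentiably simple algebras}, Trans. Amer. Math. Soc. \textbf{100} (1961), 63--72.

\bibitem{K98} V.G. Kac, \emph{Classification of infinite-dimensional simple linearly compact Lie superalgebras}, Adv. Math. \textbf{139} (1998), 1--55.

\bibitem{MZ} K. McCrimmon and E. Zelmanov, \emph{The structure of strongly prime quadratic Jordan algebras}, Adv. Math. \textbf{69} (1988), 133--222.

\bibitem{S99} I. Shchepochkina, \emph{The five exceptional simple Lie superalgebras of vector fields and their fourteen regradings}, Represent. Theory \textbf{3} (1999), 373--415.

\bibitem{SZ} I. Shestakov and E. Zelmanov, \emph{Simple unital Jordan superalgebras}, arXiv:2606.08354.

\bibitem{YO} K. Yamaguti and A. Ono, \emph{On representations of Freudenthal-Kantor triple systems $U(\epsilon,\delta)$}, Bull. Fac. School Ed. Hiroshima Univ., Part II, \textbf{7} (1984), 43--51.

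\bibitem{Z83} E.I. Zelmanov, \emph{Prime Jordan algebras II}, Siberian Math. J. \textbf{24} (1983), 73--85.

\bibitem{Z84} E.I. Zelmanov, \emph{Lie algebras with a finite grading}, Mat. Sb. \textbf{124} (1984), 353--392.

\end{thebibliography}

\end{document}
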